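\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\def\Enn{{\mathbb N}}
\def\Zee{{\mathbb Z}}
\def\Que{{\mathbb Q}}
\def\F{{\mathcal F}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\z{{\bf z}}
\def\Rev{{\rm Rev}}

\title{ENUMERATION AND DECIDABLE PROPERTIES OF\\ UNIFORMLY RECURRENT MORPHIC SEQUENCES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charlier, Rampersad, and Shallit showed that first-order properties of automatic sequences can be decided and enumerated, in integer bases and in Pisot numeration systems. We remove the Pisot hypothesis for properties of factors. For every aperiodic uniformly recurrent morphic sequence, the relations definable from order, letters, and equality of factors are exactly those recognized by finite automata in a computable numeration system, and they include reversal of factors. We also determine when addition can be allowed: either the sequence is automatic in a Pisot system, or together with addition it defines multiplication. It is decidable which case holds. Finally, every abstract numeration system in which addition is recognizable is equivalent to a Pisot system.
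\end{abstract}

\section{Introduction}

Let $\x=\x[0]\x[1]\cdots$ be a sequence over a finite alphabet, and write $\x[i..j)$ for its factor $\x[i]\cdots\x[j-1]$. The sequence is {\it morphic} if it is the image, under a coding, of a fixed point $\sigma^\omega(a)$ of a morphism $\sigma$. It is {\it uniformly recurrent} if each of its factors occurs in every sufficiently long factor, and {\it aperiodic} if it is not ultimately periodic.

For example, all fixed points of primitive morphisms are uniformly recurrent. One of these is
$${\bf c}={\tt 0010010011100100100111}\cdots,$$
the fixed point of ${\tt 0}\to{\tt 001}$, ${\tt 1}\to{\tt 00111}$.

Building on work of B\"uchi and Bruy\`ere (see \cite{BHMV}), Charlier, Rampersad, and Shallit \cite{CRS} showed that the properties of a $k$-automatic sequence $\x$ expressible in $\langle\Enn,+,\x\rangle$ are decidable, and that the associated counting functions are $k$-regular. Their method needs an automaton for addition, and so it also applies to Pisot numeration systems \cite{BH,FS}. Later, Go\v{c}, Schaeffer, and Shallit \cite{GSS} showed that some of the counting functions are synchronized. Hieronymi et al.\ \cite{Sturm} extended the decision procedure to Sturmian sequences, and Carton, Couvreur, Delacourt, and Ollinger \cite{CCDO} built automata for addition in the numeration systems of Pisot morphisms.

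For an arbitrary morphic sequence, the first-order and monadic theories of $\langle\Enn,<,\x\rangle$ are decidable \cite{Maes,CT}. However, these logics cannot say that two factors are equal, so they cannot speak of squares, borders, or palindromes. Outside the Pisot case, such properties have been treated one at a time; see, e.g., \cite{Cassaigne}. For the present state of the decision problem for structures $\langle\Enn,+,\x\rangle$, see Karimov, Nieuwveld, and Ouaknine \cite{KNO}.

In this paper we show that properties of factors can be decided and enumerated without an automaton for addition, for {\it all} uniformly recurrent morphic sequences. We then determine exactly which of these sequences have a decidable theory with addition, and exactly which abstract numeration systems have an automaton for addition.

The main results are stated in Section~\ref{logic}, and enumeration is treated in Section~\ref{enum}. Section~\ref{closing} shows that uniform recurrence cannot be omitted. Throughout, $\Enn=\{0,1,2,\ldots\}$, the reversal of a word $v$ is $\tilde v$, and ``definable'' means first-order definable.

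\section{Logic and the main decidability results}
\label{logic}

The {\it factor structure} $\F(\x)$ has domain $\Enn$, the order $<$, a predicate ``$\x[n]=b$'' for each letter $b$, and the relation
$$E(i,j,i',j')\quad\text{iff}\quad i\le j,\ i'\le j',\text{ and }\x[i..j)=\x[i'..j').$$
Representing a factor by its first occurrence, we can quantify over factors in $\F(\x)$ and speak of their prefixes, suffixes, and concatenations. The relation $\Rev(i,j,i',j')$ says that $\x[i'..j')$ is the reversal of $\x[i..j)$. Both $E$ and $\Rev$ are definable in $\langle\Enn,+,\x\rangle$.

An {\it abstract numeration system} $S$ is an infinite regular language $L$ over an ordered alphabet \cite{LR}. The representation $(n)_S$ of $n$ is the $(n+1)$'th word of $L$ in radix order (by length, then lexicographically). A relation on $\Enn$ is {\it $S$-recognizable} if the representations of its tuples, padded on the left to a common length, form a regular language. These relations include $<$ and are effectively closed under first-order definitions. A sequence is {\it $S$-automatic} if the positions of each letter form an $S$-recognizable set.

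A {\it Pisot system} is an increasing integer sequence $U$ with $U_0=1$ that satisfies the linear recurrence given by the minimal polynomial of a Pisot number. The same definitions apply to $U$, using greedy representations.

\begin{theorem}\label{main1}
Given an aperiodic uniformly recurrent morphic sequence $\x$, we can compute an abstract numeration system $S$ such that a relation is definable in $\F(\x)$ if and only if it is $S$-recognizable. Both translations are effective, and we can compute a definition of $\Rev$.

In particular, every property of $\x$ expressible with quantifiers, logical operations, comparison of positions, indexing into $\x$, and equality and reversal of factors is decidable.
\end{theorem}

Periodic sequences are definable in Presburger arithmetic, so nothing is lost by excluding them. Here are some sample consequences.

\begin{corollary}
Given a uniformly recurrent morphic sequence $\x$, it is decidable
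\begin{itemize}
\item[(a)] whether $\x$ contains infinitely many distinct palindromes;
\item[(b)] whether all (or all but finitely many) nonempty prefixes of $\x$ end with the first occurrence of a palindrome, that is, whether $\x$ is rich (or has finite defect);
\item[(c)] whether $\x$ contains no (or finitely many) instances of a given pattern, possibly with reversed variables;
\item[(d)] whether a square begins at every position of $\x$.
\end{itemize}
\end{corollary}

\begin{proof}
Property (a) holds iff for all $n$ there exist $i$ and $j>n$ such that $\Rev(i,j,i,j)$ holds and $E(i,j,i',j')$ fails whenever $i'<i$. The others are translated in the same way.
\end{proof}

The structure $\F(\x)$ has no predicate for equality of lengths, which would amount to addition. The next result says exactly when one can be added.

\begin{theorem}\label{main2}
Let $\x$ be an aperiodic uniformly recurrent morphic sequence. Exactly one of the following holds, and it is decidable which.
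\begin{itemize}
\item[(a)] The sequence $\x$ is $U$-automatic for some Pisot system $U$, and so the theory of $\langle\Enn,+,\x\rangle$ is decidable.
\item[(b)] Multiplication is definable in $\langle\Enn,+,\x\rangle$, and so this theory is undecidable.
\end{itemize}
In case (a), we can choose $U$ so that $\F(\x)$ and $\langle\Enn,+,\x\rangle$ both define exactly the $U$-recognizable relations.
\end{theorem}

It is observed in \cite[Section 11]{CRS} that the method of that paper works in every numeration system with an automaton for addition. Among abstract numeration systems, this gives nothing beyond the Pisot case. No recurrence hypothesis is needed here.

\begin{theorem}\label{main3}
Addition is recognizable in an abstract numeration system $S$ if and only if $S$ has the same recognizable relations as some Pisot system.
\end{theorem}

We prove Theorem~\ref{main1} in Sections~\ref{prelim}--\ref{reversal}, Theorem~\ref{main3} in Section~\ref{systems}, and Theorem~\ref{main2} in Section~\ref{undec}.

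\section{Uniformly recurrent morphic sequences}
\label{prelim}

Fix an aperiodic uniformly recurrent morphic sequence $\x$. We first replace it by a convenient fixed point.

\begin{lemma}\label{normal}
We can compute a morphism $\sigma:A^*\to A^*$, a letter $a$, a coding $\varphi$, and an integer $c$ such that $\x=\varphi(\y)$ for $\y=\sigma^\omega(a)$, and
\begin{itemize}
\item[(a)] every $\sigma(b)$ begins with $a$ and contains every letter of $A$;
\item[(b)] $\y[n]$ is determined by $\x[n-c]\cdots\x[n+c]$, with blanks at negative positions.
\end{itemize}
The structures $\F(\x)$ and $\F(\y)$ effectively define the same relations.
\end{lemma}

\begin{proof}
Cut $\x$ before each occurrence of a nonempty prefix $u$. Numbering the finitely many distinct pieces gives $\x=\Theta({\bf d})$, where $\Theta(r)$ is piece number $r$ and ${\bf d}$ is the {\it derived sequence}. By a theorem of Durand \cite{Durand} (see also \cite[Section 3]{DL2}), we can compute $u$, $\Theta$, and a primitive morphism $\tau$ that fixes ${\bf d}$ and whose images all begin with ${\bf d}[0]$.

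After replacing $\tau$ by a large power, we can write each $\tau(r)$ as a product of words $t_{r,k}$, $0\le k<|\Theta(r)|$, each of which begins with ${\bf d}[0]$ and contains every letter. Let $A$ be the set of these pairs $(r,k)$, and put
$$\psi(r)=(r,0)\cdots(r,|\Theta(r)|-1),\qquad \sigma(r,k)=\psi(t_{r,k}),\qquad \varphi(r,k)=\Theta(r)[k].$$
Then $\sigma\psi=\psi\tau$, so $\y=\psi({\bf d})$ is fixed by $\sigma$, and (a) holds. The occurrences of $u$ on either side of $n$, and the piece between them, determine $\y[n]$. This gives (b).

Factors of length at most $2c$ can be compared letter by letter. Two longer factors of $\y$ are equal iff their first and last $c$ letters agree and the corresponding factors of $\x$ are equal. Two longer factors of $\x$ are equal iff their first and last $c$ letters agree and the factors of $\y$ at the remaining positions are equal. The last claim follows.
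\end{proof}

From now on we use only the properties listed in Lemma~\ref{normal}. Since $\y$ is aperiodic, (a) gives $|\sigma(b)|\ge2$ for all $b$. Let $\mu=\max_b|\sigma(b)|$, and let $\theta>1$ be the Perron eigenvalue of $\sigma$. The ratios $|\sigma^m(b)|/\theta^m$ lie between two computable positive constants. Put
$$s(n)=|\sigma(\y[0..n))|,\qquad \ell_m=s^m(1)=|\sigma^m(a)|.$$
We call $s^m(p)$ an {\it $m$-cut of type $\y[p]$}.

Every $n$ is uniquely of the form $s(p)+d$ with $0\le d<|\sigma(\y[p])|$. Define $(0)_S=\epsilon$ and $(n)_S=(p)_S\,d$ for $n>0$. This is the numeration system $S$ of Dumont and Thomas \cite{DT}. It is an abstract numeration system in which $\y$ is automatic, and we may use $0$ for padding. The digits of $n$ express $\y[0..n)$ as a product of words $\sigma^m(b)$, with fewer than $\mu$ of them for each $m<|(n)_S|$.

We need two known results. The first is due to Durand, Host, and Skau \cite{DHS}, and the second to Moss\'e \cite{Mosse}. For the computability of the constants, see \cite{Durand,DL1}; we replace $\sigma$ by a power if necessary.

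\begin{itemize}
\item[(R)] There is a computable integer $K\ge2$ such that, in both $\x$ and $\y$, every factor of length $n$ occurs in every factor of length $Kn$, and distinct occurrences of a factor of length $n$ are at distance at least $n/K$.
\item[(M)] There is a computable integer $J\ge1$ such that, if $i,j\ge J$, $\y[i-J..i+J)=\y[j-J..j+J)$, and $i$ is a $1$-cut, then $j$ is a $1$-cut of the same type.
\end{itemize}

By (R), a factor of length at least $n$ has $O(1)$ occurrences in a prefix of length $O(n)$. All implied constants in Sections~\ref{prelim}--\ref{reversal} are computable.

\begin{lemma}\label{desub}
Let $H=J+1$.
\begin{itemize}
\item[(a)] Suppose $\y[i..j)=\y[i'..j')$ and $i+J\le s(p)\le s(q)\le j-J$. Then there exist $p',q'$ with $s(p')-i'=s(p)-i$ and $\y[p..q)=\y[p'..q')$.
\item[(b)] Let $p\ge H$ and $m\ge0$. If $\y[0..n)$ ends with $\sigma^m(\y[p-H..p))$ and is followed in $\y$ by $\sigma^m(\y[p..p+H))$, then $n$ is an $m$-cut of type $\y[p]$.
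\end{itemize}
\end{lemma}

\begin{proof}
(a) By (M), translation by $i'-i$ sends $s(p),\ldots,s(q)$ to $1$-cuts of the same types. They are consecutive, because the type of a cut determines the distance to the next one.

(b) We show by induction on $k\le m$ that $n=s^k(n_k)$ for some $n_k$, and that
$$\y\big[s^{m-k}(p-H)+J\,..\,s^{m-k}(p+H)-J\big)$$
has an occurrence in which position $s^{m-k}(p)$ corresponds to $n_k$. This holds for $k=0$. For the step from $k$ to $k+1$, put $\alpha=s^{m-k-1}(p-H)$ and $\beta=s^{m-k-1}(p+H)$. We have $s(\alpha+J)\ge s(\alpha)+2J$ and $s(\beta-J)\le s(\beta)-2J$. So (a) applies to the interval $[\alpha+J,\beta-J)$, which contains $s^{m-k-1}(p)$, and gives the required occurrence. The case $k=m$ proves (b).
\end{proof}

\section{From formulas to automata}

Since $<$ and the letters of $\y$ are $S$-recognizable, one direction of Theorem~\ref{main1} reduces to the following lemma.

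\begin{lemma}\label{Ereg}
The relation $E$ of $\F(\y)$ is effectively $S$-recognizable.
\end{lemma}

\begin{proof}
Put $c=2J+2\mu$ and $D=c+\mu+2$. The {\it profile} of $(p_1,\ldots,p_4)$ records the following data about the integers $p_k+e$ with $|e|\le D$: which are non-negative, what letters they carry, how they compare, and which tuples $(p_1+e_1,\ldots,p_4+e_4)$ satisfy $E$. There are finitely many profiles. We claim that this profile and the digits $d_k$ determine the profile of $(n_1,\ldots,n_4)$, where $n_k=s(p_k)+d_k$.

Let $|e|\le D+c$. Consecutive $1$-cuts are at distance at least $2$. Hence $n_k+e$ is either negative, or is of the form $s(p_k+e')+d'$, with $d'$ a valid digit and
$$|e'|\le (D+c+\mu)/2+1\le D.$$
The given data tell us which case holds, and determine $e'$ and $d'$. They therefore determine the letters at all these positions $n_k+e$, how the positions compare, and which are $1$-cuts.

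Now let $(i,j,i',j')=(n_1+e_1,\ldots,n_4+e_4)$ with all $|e_k|\le D$. If $j-i\le c$, the information just obtained decides $E(i,j,i',j')$. Otherwise, let $s(p)=i+\alpha$ be the first $1$-cut that is at least $i+J$, and let $s(q)=j-\beta$ be the last one that is at most $j-J$. Then $p\le q$ and $\alpha,\beta\le c$. By Lemma~\ref{desub}(a), $E(i,j,i',j')$ holds iff
\begin{itemize}
\item $i'+\alpha=s(p')$ and $j'-\beta=s(q')$ for some $p',q'$ with $E(p,q,p',q')$; and
\item $\y[i..i+\alpha)=\y[i'..i'+\alpha)$ and $\y[j-\beta..j)=\y[j'-\beta..j')$.
\end{itemize}
Both conditions are determined by the given data, which proves the claim.

Thus the profiles are the states of a deterministic automaton for $E$. The profile of any given tuple is computable, so we can build this automaton by breadth-first search from $(0,0,0,0)$, keeping one tuple for each profile found.
\end{proof}

\section{From automata to formulas}

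For the other direction we must recover the digits of $n$ from equality of factors alone. We begin by showing that $\F(\x)$ and $\F(\y)$ can quantify over certain finite sets.

\begin{lemma}\label{sets}
Let $\z$ be $\x$ or $\y$. There is a set of positive integers $\lambda_0<\lambda_1<\cdots$, definable in $\F(\z)$, with $\lambda_{i+1}\le2K^2\lambda_i$ and the following property. Suppose the sets $Z_i(\bar p)\subseteq\Enn^k$ have at most $C$ elements each, and ``$\bar n\in Z_i(\bar p)$'' is a definable relation of $\bar n$, $\lambda_i$, and the parameters $\bar p$. Then quantification over the finite subsets of $\bigcup_i Z_i(\bar p)$ is effectively expressible in $\F(\z)$.
\end{lemma}

\begin{proof}
For $p\ge1$, let $\lambda(p)$ be the length of the longest prefix of $\z$ that occurs at position $p$. This function is definable, and by (R) it is finite and unbounded. Let $r_0<r_1<\cdots$ be the positions at which $\lambda$ is positive and exceeds all its earlier values, and put $\lambda_i=\lambda(r_i)$.

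The first positive occurrences of the prefixes of lengths $\lambda_i$ and $\lambda_i+1$ are $r_i$ and $r_{i+1}$. So (R) gives
$$\lambda_i/K\le r_i\le K\lambda_i,\qquad r_{i+1}\le2K\lambda_i,$$
and hence $\lambda_{i+1}\le2K^2\lambda_i$. Put $t=4K^3$. The prefix of length $\lambda_j$ occurs at each of $r_j,\ldots,r_{j+t}$, so
\begin{equation}\label{gap}
r_i\ge4K^2\lambda_j\quad\text{and}\quad\lambda_i\ge4K\lambda_j\qquad\text{for }i\ge j+t.
\end{equation}

Consider the definable family of finite sets
$$\Lambda(n)=\{\lambda(p)\ :\ 1\le p\le n,\text{ and }\lambda(p)>\lambda(p')\text{ whenever }p<p'\le n\}.$$
We have $\Lambda(0)=\emptyset$. Let $I$ be a nonempty finite set whose elements differ by at least $t$, let $i=\max I$, and put $n=\sum_{h\in I}r_h$. We claim that $n\le2r_i$ and $\Lambda(n)=\{\lambda_h:h\in I\}$.

This is clear if $|I|=1$. Otherwise, let $j$ be the second largest element of $I$ and let $n'=n-r_i$. By induction and (\ref{gap}), we have $n'\le2r_j\le2K\lambda_j\le r_i$, so $n\le 2r_i$. For $1\le p\le n'$ we have $\lambda(p)\le\max\Lambda(n')=\lambda_j$, and therefore
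$$p+\lambda(p)\le(2K+1)\lambda_j<\lambda_i.$$
Since $\z[0..\lambda_i)$ occurs at $r_i$, it follows that $\lambda(r_i+p)=\lambda(p)$. Also $\lambda(p)<\lambda_i$ for $1\le p<r_i$. Hence $\Lambda(n)=\Lambda(n')\cup\{\lambda_i\}$, proving the claim.

Every finite subset of $\{\lambda_0,\lambda_1,\ldots\}$ is thus a union of $t$ sets $\Lambda(n)$, so we can quantify over such subsets. Finally, a finite subset of $\bigcup_iZ_i(\bar p)$ is described by $C$ of them: the $c$'th lists those $\lambda_i$ for which we select the $c$'th element of $Z_i(\bar p)$ in lexicographic order.
\end{proof}

We refer to $\ell_m$ as {\it level $m$}.

\begin{lemma}\label{digits}
In $\F(\y)$ we can effectively define the set of levels, quantify over its finite subsets, and define each relation ``the digit of $(n)_S$ at level $m$ is $d$''. Consequently, every $S$-recognizable relation is effectively definable.
\end{lemma}

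\begin{proof}
Choose $R$ so that every factor of length $2H$ occurs in $\y[0..R)$, and put
$$\bar\xi^{(m)}=(s^m(0),s^m(1),\ldots,s^m(R)).$$
For a letter $b$, let ${\rm Cut}_b(n,\xi_0,\ldots,\xi_R)$ be the disjunction of the following formulas, over those $p$ with $\y[p]=b$:
$$\begin{array}{ll}
n=\xi_p,&\text{for }0\le p<H;\\[2pt]
\exists i,j\ \ E(\xi_{p-H},\xi_p,i,n)\wedge E(\xi_p,\xi_{p+H},n,j),&\text{for }H\le p\le R-H.
\end{array}$$
By Lemma~\ref{desub}(b) and the choice of $R$, the formula ${\rm Cut}_b(n,\bar\xi^{(m)})$ holds iff $n$ is an $m$-cut of type $b$. Now $s^{m+1}(p)$ is $m$-cut number $s(p)$, counting from $0$, and $s(0),\ldots,s(R)$ are constants. So there is a definable partial function $G$ with $G(\bar\xi^{(m)})=\bar\xi^{(m+1)}$ for all $m$.

We use Lemma~\ref{sets} to define the orbit of $\bar\xi^{(0)}$ under $G$. For large $m$, let $i$ be maximal with $\lambda_i\le\ell_{m-1}$. Then $s^m(R)=O(\lambda_i)$. By Lemma~\ref{normal}(a), the prefix $\sigma^{m-1}(a)$ occurs at every $m$-cut, and hence so does $\y[0..\lambda_i)$. Thus the entries of $\bar\xi^{(m)}$ are among the first $C$ occurrences of $\y[0..\lambda_i)$, for a constant $C$. Let $Z_i$ consist of all $(R+1)$-tuples of these $C$ occurrences, together with the finitely many $\bar\xi^{(m)}$ with $m$ small. Lemma~\ref{sets} applies to this family.

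Consider the finite sets $X\subseteq\bigcup_iZ_i$ in which every element other than $\bar\xi^{(0)}$ is the image under $G$ of an element of $X$ with smaller last entry. By induction on the last entry, every element of such a set is some $\bar\xi^{(m)}$. Conversely, $\{\bar\xi^{(0)},\ldots,\bar\xi^{(m)}\}$ is such a set. Hence $\{\bar\xi^{(m)}:m\ge0\}$ is definable, and we can quantify over its finite subsets. The same holds for the levels, since $\ell_m$ is the second entry of $\bar\xi^{(m)}$.

The digit of $(n)_S$ at level $m$, with the last digit at level $0$, is the number of $m$-cuts in $(n',n]$, where $n'$ is the last $(m+1)$-cut not exceeding $n$. This is definable. We finish with B\"uchi's argument (see \cite{BHMV}): an automaton accepts a tuple iff there exist finite sets of levels, one for each state, that describe an accepting run on its digits.
\end{proof}

\begin{remark}
The coding in Lemma~\ref{sets} is modeled on Ostrowski numeration, as used for Sturmian sequences in \cite{Sturm}. For $k$-automatic sequences, and with addition available, the question of when the digits are definable was studied by Bell, Block Gorman, and Schulz \cite{BBS}.
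\end{remark}

\begin{remark}
If $\sigma$ is ${\tt 0}\to{\tt 0}^{k^2-1}{\tt 1}$, ${\tt 1}\to{\tt 0}{\tt 1}^{k^2-1}$, then $S$ is base $k^2$. In this case $\F(\y)$ defines addition and every $k$-automatic sequence, uniformly recurrent or not. Thus we recover \cite[Theorem 1]{CRS}.
\end{remark}

\section{Reversal}
\label{reversal}

The usual formula for palindromes uses addition. The next lemma avoids it, and completes the proof of Theorem~\ref{main1}. A factor $u$ is {\it left special} if $bu$ is a factor for at least two letters $b$. {\it Right special} factors are defined symmetrically, and a {\it bispecial} factor is both.

\begin{lemma}
The relation $\Rev$ is effectively definable in $\F(\x)$.
\end{lemma}

\begin{proof}
Put $\eta=1/(2K^3)$. We first show that every factor $v$ longer than a suitable constant $C_0$ can be written as
\begin{equation}\label{split}
v=\alpha u\beta,\qquad\text{with $\alpha,\beta$ nonempty, $u$ bispecial, and $|u|\ge\eta|v|$.}
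\end{equation}
Let $n=\lfloor(|v|-2)/K^3\rfloor\ge\eta|v|$. Take two consecutive occurrences of a factor of length $n$, both beyond position $K^2n$. Their distance is at most $Kn$. Extend them in both directions for as long as they agree. By (R) the resulting word $u$ has length at most $K^2n$. So the extension does not reach position $0$, and $u$ is bispecial. Since $K|u|\le|v|-2$, we get (\ref{split}) from (R).

A {\it certificate} is a finite set $X$ of pairs of factors such that, for each $(v,v')\in X$, either
\begin{itemize}
\item $|v|\le C_0$ and $v'=\tilde v$; or
\item $v=\alpha u\beta$ and $v'=\beta'u'\alpha'$, where $\alpha,\beta$ are nonempty and $X$ contains $(u,u')$, $(\alpha u,u'\alpha')$, and $(u\beta,\beta'u')$.
\end{itemize}
By induction on $|v|$, every pair in a certificate satisfies $v'=\tilde v$.

For a factor $w$, let ${\mathcal A}(w)$ be the set of factors $v$ of $\x$ satisfying two conditions: the prefix of $v$ of length $\lfloor\eta|v|\rfloor$ is left special or is a prefix of $w$, and the suffix of that length is right special or is a suffix of $w$. Then $w\in{\mathcal A}(w)$. Prefixes of left special factors are left special, and similarly on the right. So if $v\in{\mathcal A}(w)$ is written as in (\ref{split}), then $u$, $\alpha u$, and $u\beta$ lie in ${\mathcal A}(w)$. Therefore, if the set of factors of $\x$ is closed under reversal, then
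$$X_w=\{(v,\tilde v)\ :\ v\in{\mathcal A}(w),\ |v|\le|w|\}$$
is a certificate, and its second components lie in ${\mathcal A}(\tilde w)$.

Next we place $X_w$ in a family to which Lemma~\ref{sets} applies, with $\z=\x$. Let $\pi_i=\x[0..\lambda_i)$. An {\it $i$-head} is a factor that is left special or a prefix of $w$, and in which $\pi_i$ occurs exactly once, as a suffix. Its length lies between $\lambda_i$ and $K\lambda_i$. At most one $i$-head is a prefix of $w$. If $g$ is a left special $i$-head, then two distinct words $bg,b'g$ occur in a prefix of $\x$ of length $O(\lambda_i)$. The two occurrences of $\pi_i$ that end them determine $g$, by extension to the left until they disagree. Hence there are $O(1)$ $i$-heads. Define {\it $i$-tails} symmetrically; there are $O(1)$ of these as well.

Let $Z_i(w)$ consist of the factors that begin with an $i$-head, end with an $i$-tail, and occur entirely before the $C$'th occurrence of $\pi_i$, together with all factors $v$ with $\lfloor\eta|v|\rfloor<K\lambda_0$. For each constant $C$, this family is definable. Its sets have bounded size, since heads and tails have $O(1)$ occurrences in a prefix of length $O(\lambda_i)$. Given $v\in{\mathcal A}(w)$ with $\lfloor\eta|v|\rfloor\ge K\lambda_0$, let $i$ be maximal with $K\lambda_i\le\lfloor\eta|v|\rfloor$. By (R), $v$ begins with an $i$-head and ends with an $i$-tail. Also $|v|=O(\lambda_i)$, so $v\in Z_i(w)$ for a suitable constant $C$. Since $i$ depends only on $|v|$, we have $X_w\subseteq\bigcup_iZ_i(w)\times Z_i(\tilde w)$ when the factors are closed under reversal.

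By Lemma~\ref{sets}, there is a formula $\Phi(w,w')$ saying that $(w,w')$ belongs to a certificate contained in $\bigcup_iZ_i(w)\times Z_i(w')$. It always implies $w'=\tilde w$, and the converse holds if the factors are closed under reversal. So they are closed under reversal iff $\forall w\,\exists w'\,\Phi(w,w')$, which is decidable by Lemma~\ref{Ereg}. If this sentence is true, then $\Phi$ defines $\Rev$. If not, we search for a factor $v$ such that $\tilde v$ is not a factor. By (R), the relation $\Rev$ then involves only factors shorter than $K|v|$, and is defined by a finite disjunction.
\end{proof}

\section{Applications to enumeration}
\label{enum}

We can now carry over the enumeration results of \cite{CRS}. Let $\Enn_\infty=\Enn\cup\{\infty\}$. A sequence $f$ is {\it $(\Enn_\infty,S)$-regular} if the series $\sum_nf(n)\,(n)_S$ is $\Enn_\infty$-recognizable.

\begin{theorem}
If $\Phi(n,\bar\imath)$ is definable in $\F(\x)$, then $f(n)=|\{\bar\imath:\Phi(n,\bar\imath)\}|$ is effectively $(\Enn_\infty,S)$-regular. In particular, this holds for
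\begin{itemize}
\item[(a)] the number of squares, palindromes, or unbordered factors beginning at position $n$;
\item[(b)] the number of distinct factors, squares, or palindromes in $\x[0..n)$;
\item[(c)] the length of the shortest factor whose first occurrence is at position $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Let ${\tt B}$ be a padding symbol. By \cite[Section 8]{CRS}, if $L'$ is a regular language over a product alphabet, then the number of words of $L'$ with first component in $w{\tt B}^*$ is an $\Enn_\infty$-recognizable function of $w$, effectively. By Theorem~\ref{main1}, we can apply this to the reversed, minimally padded representations of the tuples satisfying $\Phi$. Reversal preserves recognizability. For (b), count first occurrences. For (c), count the $j\ge n$ such that $\x[n..j)$ occurs at a position less than $n$.
\end{proof}

We can also count factors by length, even though lengths cannot in general be compared in $\F(\x)$. Take commuting variables $X=(X_b)_{b\in A}$. For $w\in A^*$, let $X^w$ be the product of the variables of its letters, and put $X^\sigma=(X^{\sigma(b)})_{b\in A}$.

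\begin{theorem}
Let $\mathcal W$ be a set of factors definable in $\F(\x)$, such as all factors, the palindromes, or the unbordered factors. Let $f(n)$ be the number of words of length $n$ in $\mathcal W$. There are a vector $F(X)$ of power series over $\Enn$ and a computable matrix $T(X)$ of Laurent polynomials over $\Enn$ such that
$$F(X)=T(X)\,F(X^\sigma),$$
and $\sum_nf(n)t^n$ is the sum of certain entries of $F(t,\ldots,t)$.
\end{theorem}

\begin{proof}
Take a deterministic automaton for the pairs $(i,j)$ such that $\x[i..j)$ is the first occurrence of a word of $\mathcal W$. We may assume that its initial state loops on $[0,0]$, that it reads only representations of pairs $p\le q$, that its state determines $\y[p]$ and $\y[q]$, and that a final state is reachable from every state. For a state $Q$, let $F_Q=\sum X^{\y[p..q)}$, summed over the pairs $(p,q)$ leading to $Q$.

The coefficients of $F_Q$ are finite. Indeed, a fixed word of length $k$ leading from $Q$ to a final state maps these pairs injectively to accepted pairs with $j-i\le\mu^k(q-p+1)$, and there are finitely many accepted pairs for each value of $j-i$.

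Each pair $i\le j$ is uniquely of the form $(s(p)+d,s(q)+d')$ with valid digits $d,d'$, and
$$X^{\y[i..j)}=(X^\sigma)^{\y[p..q)}\cdot X^{\sigma(\y[q])[0..d')}\big/X^{\sigma(\y[p])[0..d)}.$$
The last quotient depends only on the transition used. Summing over the transitions into each state gives $T$. Summing $F_Q(t,\ldots,t)$ over the final states gives $\sum_nf(n)t^n$.
\end{proof}

\begin{remark}
If $\sigma$ is $k$-uniform, setting all variables equal gives $F(t)=T(t)F(t^k)$. This is the generating-function form of the $k$-regularity proved in \cite{CRS}.
\end{remark}

\section{Numeration systems with addition}
\label{systems}

In this section $S$ is an arbitrary abstract numeration system, with language $L\subseteq\Sigma^*$, and $0$ is the least letter of $\Sigma$. We use the following result \cite{FS,BH}.

\begin{itemize}
\item[(P)] In a Pisot system $U$, the greedy representations form a regular language. So do the words $d_k\cdots d_0$ with $\sum_md_mU_m=0$, over any finite set of integer digits. In particular, addition is $U$-recognizable.
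\end{itemize}

For any $w\in\Sigma^*$, let $\nu(w)$ be the number of words of $L$ that precede $w$ in radix order, so that $\nu((n)_S)=n$. Take a complete accessible deterministic automaton for $L$. Let $u_q(m)$ count the words of length $m$ accepted from state $q$. Put $N(n)=\nu(0^n)$ and $\kappa_{q,b}(m)=\sum_{b'<b}u_{\delta(q,b')}(m)$. If $w=w_{n-1}\cdots w_0$, and $q_m$ is the state in which $w_m$ is read, then
\begin{equation}\label{val}
\nu(w)=N(n)+\sum_{0\le m<n}\kappa_{q_m,w_m}(m).
\end{equation}
The sequences $N$ and $\kappa_{q,b}$ satisfy monic linear recurrences over $\Zee$, and $\kappa_{q,0}=0$.

We also use an elementary fact. If $\theta>1$ and $\varepsilon_j=V_{j+1}-\theta V_j$ is bounded, then $V_j=\gamma\theta^j-\sum_{i\ge0}\varepsilon_{j+i}\theta^{-i-1}$ for some real $\gamma$. So $V_j-\gamma\theta^j$ is bounded, and it tends to $0$ if $\varepsilon_j$ does.

\begin{lemma}\label{pisot}
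Suppose that, for some integer $p\ge1$ and real $\theta>1$, the function $\nu(w0^p)-\theta\nu(w)$ is bounded on $L$. Then $S$ has the same recognizable relations as some Pisot system.
\end{lemma}

\begin{proof}
The map $w\mapsto w0^p$ preserves radix order. Comparing a word with its neighbors in $L$, we see that the function is bounded on all of $\Sigma^*$. We may therefore replace $(p,\theta)$ by $(kp,\theta^k)$ for any $k\ge1$. If $v$ leads to $q$, then $\kappa_{q,b}(m)=\nu(vb0^m)-\nu(v0^{m+1})$. Hence
\begin{equation}\label{bdd}
f(m+p)-\theta f(m)=O(1)\qquad\text{for $f=N$ and each $f=\kappa_{q,b}$.}
\end{equation}

First we show that $\theta$ is a Pisot number. By (\ref{bdd}), $L$ has exponential growth. So it contains a set $\alpha\{v_0,v_1\}^*\beta$, where $v_0<v_1$ are loops of equal length at the state reached by $\alpha$. Taking powers of the loops and a multiple of $p$, we may assume that this length is $p$. By (\ref{val}), changing block number $j$ from the right from $v_0$ to $v_1$ increases $\nu(w)$ by an integer $V_j\ge1$ that depends only on $j$. The same change increases $\nu(w0^p)$ by $V_{j+1}$. These changes can be made independently, so the finite subsums of $\sum_j(V_{j+1}-\theta V_j)$ are bounded. Its terms therefore tend to $0$, and $V_j=\gamma\theta^j+o(1)$ with $\gamma\ne0$. Now $V$ satisfies a monic recurrence over $\Zee$. Its minimal characteristic polynomial has $\theta$ as a root, and all its other roots have modulus less than $1$. So $\theta$ is a Pisot number. Let $P$ be its minimal polynomial, of degree $d$.

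Next we decompose the sequences in (\ref{bdd}). For $0\le r<p$, the sequence $g(m)=f(pm+r)$ has the form $\gamma\theta^m+O(1)$. So it is annihilated by $PQ$ for some $Q\in\Zee[t]$ coprime to $P$. By B\'ezout's identity, $g=g'+g''$, where $g'$ and $g''$ are rational combinations of shifts of $g$, annihilated by $P$ and $Q$ respectively. Then $g''(m)=\gamma''\theta^m+O(1)$, and $Q(\theta)\ne0$ forces $\gamma''=0$. Thus $g''$ takes finitely many values, and since it satisfies a recurrence, it is ultimately periodic. We obtain a decomposition $f=f'+f''$, in which both parts vanish if $f=0$.

Choose an integer sequence $W$ annihilated by $P$, with $W_0=1$ and $\lim W_m/\theta^m>0$. This is clear if $d=1$. If $d\ge2$, the limit is a linear form in the initial values that vanishes on no nonzero integer solution, so it suffices to take $W_1$ large and of suitable sign. For large $k$, the sequence $U_m=W_{km}$ is increasing, and is a Pisot system for $\theta^k$. Take $k$ to be also a multiple of all the periods above. After replacing $(p,\theta)$ by $(kp,\theta^k)$, each $f''$ ultimately has period $p$, and each sequence $f'(pm+r)$ satisfies the recurrence of $U$. This recurrence is irreducible, so the shifts of $U$ span its rational solutions:
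\begin{equation}\label{span}
f'(pm+r)=\sum_{0\le j<d}c_{f,r,j}\,U_{m+j},\qquad c_{f,r,j}\in\Que.
\end{equation}

Split (\ref{val}) accordingly as $\nu=\nu'+\nu''$. Since $f'(m+p)-\theta f'(m)$ decays geometrically, $\nu'(w0^p)-\theta\nu'(w)$ is bounded. By periodicity, $\nu''(w0^p)-\nu''(w)$ is bounded. The hypothesis now shows that $(\theta-1)\nu''$ is bounded on $\Sigma^*$, so $\nu''$ takes finitely many values. The partial sums of $\nu''(w)$, taken from the left, are themselves values of $\nu''$, obtained by replacing the remaining letters by $0$. Hence a finite automaton can compute $\nu''(w)$. It guesses $|w|\bmod p$ and the start of the last few positions, and checks these guesses at the end.

Let $D$ be a common denominator. By (\ref{span}) we have $D\nu(w)=\sum_md_mU_m$, where the $d_m$ are bounded integers that a finite transducer produces from $w$, one for each block of $p$ letters. Here $w$ is padded on the left, and $D\nu''(w)$ is included in $d_0$, using $U_0=1$. By (P), the pairs consisting of $(n)_S$, cut into blocks of length $p$ from the right, and $(n)_U$ form a regular language. Grouping letters into blocks does not affect regularity, so $S$ and $U$ have the same recognizable relations.
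\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
One direction is (P). For the other, suppose addition is $S$-recognizable. By the pumping lemma, a function with recognizable graph lengthens representations by at most a constant. Applying this to $n\mapsto2n$ shows that $L$ has exponential growth.

The sequences $u_q$ are $\Enn$-rational. So there is $p\ge1$ such that each sequence $u_q(pm+r)$ is ultimately zero or asymptotic to $c\,m^e\beta^m$ with $c>0$ \cite[Chapter 8]{BR}. Let $(\theta,e)$ be the lexicographically largest pair $(\beta,e)$ that occurs. Then $\theta>1$, and $N(m)$ has order $m^e\theta^{m/p}$. In particular, every function with recognizable graph is $O(n)$. Furthermore,
$$u_q(m+p)-\theta u_q(m)=o(N(m))\qquad\text{and}\qquad\sum_{m<n}N(m)=O(N(n)).$$
By (\ref{val}), the function $s(n)=\nu((n)_S0^p)$ therefore satisfies $s(n)=\theta n+o(n)$. Its graph is recognizable, because $(s(n))_S$ is the least word of $L$ that does not precede $(n)_S0^p$.

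Suppose $|s(i+j)-s(i)-s(j)|$ is unbounded. Let $g(t)$ be the least $n$ such that this quantity is at least $t$ for some $i,j\le n$. Then $g$ has recognizable graph, so $g(t)=O(t)$. But $s(n)=\theta n+o(n)$ gives $t=o(g(t))$, a contradiction. Hence the quantity is bounded by some $C$. Then $|s(kn)-ks(n)|\le kC$. Dividing by $k$ and letting $k\to\infty$ gives $|s(n)-\theta n|\le C$, and Lemma~\ref{pisot} applies.
\end{proof}

\begin{remark}
Berend and Frougny \cite{BF} proved that the Pisot condition is necessary for normalization in a real base, over all digit alphabets; see \cite{FS} for linear numeration systems. The conversion at the end of Lemma~\ref{pisot} follows \cite{CCDO}, where a Pisot recurrence is assumed.
\end{remark}

\section{Undecidability}
\label{undec}

We return to $\x$, $\y$, $\sigma$, $\theta$, $s$, and $S$ as in Section~\ref{prelim}. For $w\in A^*$, put $e(w)=|\sigma(w)|-\theta|w|$. This function is additive, and $e(\y[0..n))=s(n)-\theta n$. The two cases of Theorem~\ref{main2} are separated by the condition
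\begin{equation}\label{crit}
\lim_{m\to\infty}e(\sigma^m(b))=0\qquad\text{for every }b\in A.
\end{equation}
Our tool is a balance function, of the kind studied by Adamczewski \cite{Adam}:
$$B(T)=\max\big\{\,|s(i+n)-s(i)-s(j+n)+s(j)|\ :\ i,j\in\Enn,\ n\le T\,\big\}.$$
It is nondecreasing, and splitting intervals gives $B(kT)\le kB(T)$. The function $s$ appends a $0$ to representations, so by Theorem~\ref{main1} it is definable in $\F(\x)$. Hence $B$ is definable in $\langle\Enn,+,\x\rangle$.

\begin{lemma}\label{balance}
We have $B(T)=O(T^\alpha)$ for some $\alpha$ with $0<\alpha<1$. If $B$ is bounded, then (\ref{crit}) holds.
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, $e(\sigma^m(b))=O(\theta^{\alpha m})$ for some such $\alpha$. Decomposing a prefix according to its digits gives $s(n)-\theta n=O(n^\alpha)$. By (R), each factor $w$ of length at most $T$ occurs in $\y[0..KT)$, so $e(w)=O(T^\alpha)$. This bounds $B(T)$.

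If $B$ is bounded, then so is $s(i+j)-s(i)-s(j)$. As in the proof of Theorem~\ref{main3}, it follows that $e$ is bounded on the prefixes of $\y$. Fix $p$, and let $w=\sigma(\y[0..p))$. By Lemma~\ref{normal}(a), $wa$ is a prefix of $\sigma^t(a)$ for some $t\ge1$. So $\sigma^{m_1}(w)\cdots\sigma^{m_k}(w)$ is a prefix of $\y$ whenever $m_i\ge m_{i+1}+t$ for all $i$. Choosing the $m_i$ in one class modulo $t$, with all $e(\sigma^{m_i}(w))$ of the same sign, shows that $\sum_m|e(\sigma^m(w))|$ converges. Taking the difference between $p+1$ and $p$ gives $e(\sigma^{m+1}(\y[p]))\to0$.
\end{proof}

\begin{lemma}\label{mult}
If $B$ is unbounded, then multiplication is definable in $\langle\Enn,+,\x\rangle$.
\end{lemma}

\begin{proof}
We work with levels, writing $m$ for level $\ell_m$. By Lemma~\ref{digits}, we can use their order and quantify over finite sets of them.

Let $g(m)$ be the least $k$ with $B(\ell_k)\ge\ell_m$. This is a definable nondecreasing function on levels. We claim that, uniformly in $m,t\ge0$,
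\begin{equation}\label{g}
g(m)\ge m/\alpha-O(1)\qquad\text{and}\qquad g(m+t)\ge g(m)+t-O(1).
\end{equation}
The first inequality follows from Lemma~\ref{balance}, and it implies the second when $g(m)=0$. If $g(m)\ge1$, then $B(\ell_{g(m)-1})<\ell_m$, so
$$\ell_{m+t}\le B(\ell_{g(m+t)})\le\left\lceil\frac{\ell_{g(m+t)}}{\ell_{g(m)-1}}\right\rceil\ell_m=O\big(\theta^{g(m+t)-g(m)+m}\big).$$
This proves the second inequality.

Put $h(0)=g(0)$ and $h(m+1)=\max(g(m+1),h(m)+1)$. Then $h$ is strictly increasing, and $h(m)=\max_{j\le m}(g(j)+m-j)$. By (\ref{g}), $h-g$ is bounded. So $h$ is definable: to find $h(m)$, we guess the finitely many sets $\{j\le m:h(j)-g(j)=c\}$ and check the recurrence. Adding a constant, we may assume $h(m)\ge m/\alpha+1$. Passing to an iterate, we obtain a definable strictly increasing function $h$ with
$$h(m)\ge2m+1\qquad\text{for all }m.$$

Call a level a {\it root} if it is not a value of $h$. Each level $m$ lies in the forward orbit of a unique root $\rho(m)$, and $\rho$ is definable using finite sets. The interval $[m,h(m))$ contains more than $m$ levels and at most $m$ values of $h$, so it contains a root. Let $\rho'(m)$ be the least root that is at least $m$. The map $m\mapsto(\rho(m),\rho'(m))$ is injective, because $m<m'$ and $\rho(m)=\rho(m')$ imply $\rho'(m)<h(m)\le m'\le\rho'(m')$.

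A finite $k$-ary relation on levels is therefore described by a list of roots $\omega_1,\omega_2,\ldots$, with $2k$ roots for each tuple. Every orbit is infinite, so we can choose $m_1<m_2<\cdots$ with $\rho(m_j)=\omega_j$. The relation is then definable from the two finite sets $\{m_j\}$ and $\{m_j:j\equiv1\pmod{2k}\}$. Thus we can quantify over finite relations on levels. Using their recursive definitions, we can now define addition and multiplication of the indices $m$. By G\"odel's theorem on definability in arithmetic, every computable relation on the indices is definable.

Finally, given $n$ and a digit $d\ne0$, let $I_d$ be the set of levels where $(n)_S$ has digit $d$. The level with index $c_d=\sum_{m\in I_d}2^m$ is definable from $n$, and $n$ is a computable function of the numbers $c_d$. So $n\mapsto\ell_n$ is definable. This map transfers multiplication from the indices to $\Enn$.
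\end{proof}

\begin{remark}
The coding of finite relations along orbits goes back to Elgot and Rabin \cite{ER} and Thomas \cite{Thomas}. Villemaire \cite{Vil} and B\`es \cite{Bes} used it for two independent integer bases. Here a single sequence supplies both scales, $T$ and $B(T)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main2}]
By (P), if $\x$ is automatic in a Pisot system, then the theory of $\langle\Enn,+,\x\rangle$ is decidable. So (a) and (b) exclude each other.

Each sequence $e(\sigma^m(b))$ satisfies a computable linear recurrence over $\Que(\theta)$. It tends to $0$ iff all roots of its minimal characteristic polynomial have modulus less than $1$. Hence (\ref{crit}) is decidable.

If (\ref{crit}) fails, then Lemmas~\ref{balance} and~\ref{mult} give (b). If it holds, then the convergence is geometric, and the decomposition of prefixes shows that $s(n)-\theta n$ is bounded. By Lemma~\ref{pisot} with $p=1$, the system $S$ has the same recognizable relations as a Pisot system $U$. So $\x$ is $U$-automatic. By Theorem~\ref{main1}, the structure $\F(\x)$ defines exactly the $U$-recognizable relations. These include addition, so $\langle\Enn,+,\x\rangle$ defines the same relations.
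\end{proof}

\begin{example}
Consider the sequence ${\bf c}$ of the introduction. If $v$ is right special, then so is $\sigma(v){\tt 001}$, and hence ${\bf c}$ is aperiodic. Its morphism already has the form in Lemma~\ref{normal}. We have $\theta=4$ and $|\sigma^m({\tt 0})|=(2\cdot4^m+1)/3$, so $e(\sigma^m({\tt 0}))=-1$ for all $m$. Thus the theory of $\F({\bf c})$ is decidable, while that of $\langle\Enn,+,{\bf c}\rangle$ is not, even though $\theta$ is an integer.
\end{example}

\begin{remark}
Krawczyk and M\"ullner \cite{KM} showed how to decide whether a uniformly recurrent morphic sequence is automatic in an integer base. Condition (\ref{crit}) is the analogous test for Pisot systems.
\end{remark}

\section{Closing remarks}
\label{closing}

One would like Theorems~\ref{main1} and~\ref{main2} to hold for all morphic sequences. Both extensions are false.

\begin{theorem}
\leavevmode
\begin{itemize}
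\item[(a)] There is a recurrent morphic sequence $\x$ for which the theory of $\F(\x)$ is undecidable.
\item[(b)] There is a morphic sequence $\x$ that is automatic in no Pisot system, but for which the theory of $\langle\Enn,+,\x\rangle$ is decidable.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Iterate the morphism $a\to a{\tt 1}b{\tt 2}c{\tt 1}a$, $b\to b{\tt 0}$, $c\to cdd{\tt 0}$, $d\to d{\tt 0}$, which fixes ${\tt 0},{\tt 1},{\tt 2}$, and then code $b,c,d$ by ${\tt 0}$. The result is recurrent, because $a$ occurs twice in its own image. The $m$'th iterates of $b$ and $c$ have lengths $m+1$ and $(m+1)^2$. So ${\tt 1}{\tt 0}^i{\tt 2}{\tt 0}^j{\tt 1}$ is a factor iff $i\ge1$ and $j=i^2$. The factors ${\tt 0}^n$ under concatenation therefore interpret $\Enn$ with addition and squaring, and hence with multiplication.

(b) Iterate $a\to a{\tt 10}$, ${\tt 1}\to{\tt 1}$, ${\tt 0}\to{\tt 00}$, and code $a$ by ${\tt 0}$. This gives the characteristic sequence of $\{2^n+n:n\ge0\}$. It is definable in $\langle\Enn,+,n\mapsto2^n\rangle$, whose theory is decidable by a theorem of Sem\"enov \cite{Sem}. If $u=2^n+n$ and $u'$ is the next element of the set, then $n=2u-u'+1$. So $n\mapsto2^n+n$ is definable in $\langle\Enn,+,\x\rangle$. If $\x$ were automatic in a Pisot system, the pumping lemma would make this function $O(n)$.
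\end{proof}

The sequence in (b) is not recurrent, and we have not settled the intermediate case.

\begin{openproblem}
Does the dichotomy of Theorem~\ref{main2} hold for every aperiodic recurrent morphic sequence?
\end{openproblem}

\end{document}
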